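\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\MM{\mathcal M}
\def\BB{\mathcal B}
\def\Lp{\mathrm L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Laplace--Carleson embeddings and $\Lp^p$-admissibility:\\ the exact range of intensity criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $2<p\le\infty$ and $0<q<\infty$, the measures $\mu$ for which the Laplace transform maps $\Lp^p(0,\infty)$ into $\Lp^q(\CC_+,d\mu)$ are characterized by a mixed norm of Carleson intensities, or of a Berezin transform. The characterization extends to Orlicz spaces. Together with the known cases, this exhausts the exponents for which a criterion of this kind exists: for $1<p<2$ and $q<p'$, boundedness is not preserved by bi-Lipschitz changes of variable. This answers a question of Rydhe. For $p<q<p'$ the embedding is shown to be equivalent to a weighted Fourier inequality for the balayage of $\mu$. Resolvent criteria for admissibility in diagonal semigroup systems follow.
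\end{abstract}

{\bf 2020 Subject Classification.} 44A10, 30H10, 42A38, 46E30, 93C25.

\section{Introduction}

Given a space $Z$ of functions on $(0,\infty)$ and a measure $\mu$ on the right half-plane $\CC_+$, one may ask whether the Laplace transform
\[
\LL f(z)=\int_0^\infty e^{-zt}f(t)\,dt,\qquad z\in\CC_+,
\]
is bounded from $Z$ to $\Lp^q(\CC_+,d\mu)$. Jacob, Partington and Pott \cite{JPP13} named such maps \emph{Laplace--Carleson embeddings}. For $Z=\Lp^p$ and general $\mu$, the answer is elementary when $p=1$, belongs to Hardy space theory when $p=2$, and is known when $q\ge\max\{p,p'\}$ \cite{JPP13,Ryd}. The main theorem of Jacob, Partington, Pott, Rydhe and Schwenninger \cite{JPPRS} settles the case $p=\infty$, $q\ge2$. Details are recalled in Section~\ref{sec:int}.

We determine all pairs $(p,q)$ for which boundedness is governed by the sizes of Carleson squares, and give the criterion for each of them. Theorem~\ref{thm:main} extends the main theorem of \cite{JPPRS} to all $p>2$ and all $q>0$. Theorem~\ref{thm:orlicz} gives a characterization for all the Orlicz spaces for which \cite{JPPRS} has a sufficient condition, and includes $q<2$. The exponents not covered are $1<p<2$, $q<p'$. Theorem~\ref{thm:bilip} shows that no geometric criterion exists for any of these.

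In that last range the arithmetic structure of $\mu$ matters, and we compare the embedding with classical problems on Fourier coefficients and Fourier weights. For $q>p$ the comparison is an equivalence (Theorem~\ref{thm:fourier}). For $q\le p$ it falls short of an equivalence by the logarithm of the number of scales in $\mu$ (Proposition~\ref{prop:log}).

These questions arise from the control system
\begin{equation}\label{eq:system}
\dot x(t)=Ax(t)+Bu(t),\qquad x(0)=0.
\end{equation}
If $A$ is diagonal and the input $u$ is scalar, then the input-to-state map is a Laplace--Carleson embedding \cite{JPP14}, and its boundedness means that $B$ is admissible. The qualitative result of \cite{JPPRS} that $\Lp^\infty$-admissibility implies admissibility for some Orlicz space has recently been extended, on finite time intervals, to all semigroups \cite{APS}. Our concern is to decide admissibility for a prescribed space of inputs.

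Section~\ref{sec:LC} contains the embedding theorems, and Section~\ref{sec:adm} their consequences for \eqref{eq:system}.

\subsection{Notation}

Throughout, $1\le p\le\infty$, $0<q<\infty$, and a prime denotes the conjugate exponent. We fix
\[
r=\begin{cases}2,&q\le2,\\ q',&q>2,\end{cases}\qquad
\frac1s=1-\frac q{r'},\qquad \frac1\sigma=\max\Big\{0,1-\frac qp\Big\}.
\]
Thus $s=2/(2-q)$ if $q<2$, and $s=\infty$ otherwise. Note that $p<r$ if and only if $p<2$ and $q<p'$.

A Young function is a convex, left-continuous $\Phi\colon[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. The Orlicz space $\Lp^\Phi(0,\infty)$ has the norm $\|f\|_\Phi=\inf\{k>0:\int\Phi(|f|/k)\le1\}$; see \cite{BS}. We write $\Phi_\tau(t)=\Phi(t^{1/\tau})$ and call $\Phi$ \emph{$\tau$-convex} if $\Phi_\tau$ is convex. Each $\Lp^p$, including $\Lp^\infty$, is an Orlicz space whose Young function is $\tau$-convex for finite $\tau\le p$.

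We put $\hat f(y)=\int f(t)e^{-iyt}\,dt$, and $f^*$ is the decreasing rearrangement of $|f|$. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on the exponents. Infinite values are allowed, with $0\cdot\infty=0$.

\section{Laplace--Carleson embeddings}\label{sec:LC}

Let $\mu$ be a positive Borel measure on $\CC_+$ that is finite on compact sets. The $q$-th power of the norm of the embedding is
\[
N_\Phi[\mu]=\sup\Big\{\int_{\CC_+}|\LL f|^q\,d\mu:\ \|f\|_\Phi\le1\Big\},
\]
and we write $N_p[\mu]$ when $\Lp^\Phi=\Lp^p$. Since $1<r\le2$, the Hausdorff--Young theorem shows that $\LL$ maps $\Lp^r(0,\infty)$ into the Hardy space $\mathrm H^{r'}(\CC_+)$. By the nontangential maximal theorem \cite[Chapter~II]{Gar},
\begin{equation}\label{eq:hardy}
\Big\|\sup_{|\Im z-y|<4\Re z}|\LL g(z)|\Big\|_{\Lp^{r'}(\RR,dy)}\lesssim\|g\|_r .
\end{equation}

\subsection{Laplace--Carleson embeddings and mixed Carleson intensities}\label{sec:int}

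For an interval $I\subset\RR$, the Carleson square and its right half are
\[
Q_I=\{x+iy:y\in I,\ 0<x\le|I|\},\qquad T_I=\{z\in Q_I:\Re z>|I|/2\}.
\]
Boundedness on $\Lp^p$ always implies
\begin{equation}\label{eq:intensity}
\sup_I\mu(Q_I)/|I|^{q/p'}<\infty .
\end{equation}
The converse holds for $q\ge\max\{p,p'\}$, by \cite[Theorem~3.2]{JPP13} and \cite[Theorem~1.1]{Ryd}. Rydhe \cite[Section~1]{Ryd} asks whether it also holds for $1<p<2$, $p\le q<p'$. For $q<p$ it fails. There, criteria are known for $p=2$ \cite{Vid,Lue}, and for measures on a sector or, if $q\ge2$, on a strip \cite[Theorems~3.5 and~3.6]{JPP13}. For $p=\infty$ and $q\ge2$, the criterion of \cite[Theorem~2.3]{JPPRS} is that the intensities of the dyadic vertical strips be summable.

In general one needs a norm within each strip and a second norm across the strips. Let $\DD_n$ be the sequence of intervals $[k2^n,(k+1)2^n)$, $k\in\ZZ$, and $\DD=\bigcup_n\DD_n$. The sets $T_I$, $I\in\DD$, partition $\CC_+$.

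\begin{definition}
A \emph{family} is a collection $E=(E_I)_{I\in\DD}$ of Borel sets $E_I\subset Q_I$. It is \emph{disjoint} if these sets are pairwise disjoint. We put
\[
E^n=\bigcup_{I\in\DD_n}E_I,\qquad \omega_n(E)=\big\|(\mu(E_I))_{I\in\DD_n}\big\|_{\ell^s}.
\]
The families $(T_I)$ and $(Q_I)$ are denoted by $T$ and $Q$.
\end{definition}

For $t>0$ and $y\in\RR$, let $Q(t,y)=Q_{[y-t/2,y+t/2]}$, and define the Berezin transform
\[
\BB_{\alpha,\beta}\mu(t,y)=\int_{\CC_+}\frac{t^{\beta-\alpha}(\Re w)^\alpha}{|t+w-iy|^\beta}\,d\mu(w).
\]
We measure functions of $(t,y)$ by
\[
\|G\|_*=\Big\|\,t^{-q/p'}\|G(t,y)\|_{\Lp^s(\RR,\,dy/t)}\Big\|_{\Lp^\sigma((0,\infty),\,dt/t)}.
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $0<q<\infty$ and $r<p\le\infty$; in particular, every $p>2$ is allowed. Let $\alpha>q/r'-q/p'$ and $\beta>\alpha+q/p'+1/s$. The following are equivalent:
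\begin{enumerate}
\item $\LL\colon\Lp^p(0,\infty)\to\Lp^q(\CC_+,d\mu)$ is bounded;
\item $\big\|(2^{-nq/p'}\omega_n(T))_{n\in\ZZ}\big\|_{\ell^\sigma}<\infty$;
\item $\|\mu(Q(t,y))\|_*<\infty$;
\item $\|\BB_{\alpha,\beta}\mu\|_*<\infty$.
\end{enumerate}
Each of the three norms is comparable to $N_p[\mu]$.
\end{theorem}

For $p=\infty$ and $q\ge2$ this is \cite[Theorem~2.3]{JPPRS}. For $2\le q<p<\infty$, and for $q<2$, $p=\infty$, the second condition reads, respectively,
\[
\sum_n\Big(\sup_{I\in\DD_n}\frac{\mu(T_I)}{|I|^{q/p'}}\Big)^{\frac p{p-q}}<\infty,
\qquad
\sum_n\Big(\sum_{I\in\DD_n}\Big(\frac{\mu(T_I)}{|I|^q}\Big)^{\frac2{2-q}}\Big)^{1-\frac q2}<\infty .
\]

Necessity and sufficiency will be proved for Orlicz spaces, in Theorems~\ref{thm:nec} and~\ref{thm:suff}. We start with a lemma about a single scale. For a nonnegative sequence $a=(a_k)_{k\in\ZZ}$ and a family $E$, let
\begin{gather*}
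\MM_{p,q}(a)=\sup\Big\{\sum_ka_k|\hat g(k)|^q:\ \|g\|_{\Lp^p(0,2\pi)}\le1\Big\},\\
\kappa_n(E)=2^{-nq/p'}\MM_{p,q}\big((\mu(E_I))_{I\in\DD_n}\big).
\end{gather*}

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(i)] Let $J\subset[0,2^{1-n}]$ be an interval with $|J|\ge2^{-n-1}$. Then the suprema of
\[
\int_{E^n}|\LL f(z)|^q\,d\mu(z)\qquad\text{and}\qquad\int_{E^n}|\hat f(\Im z)|^q\,d\mu(z)
\]
over the unit ball of $\Lp^p(J)$ are both comparable to $\kappa_n(E)$.
\item[(ii)] If $p\ge r$, then $\MM_{p,q}(a)\approx\|a\|_{\ell^s}$. Hence $\kappa_n(E)\approx2^{-nq/p'}\omega_n(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By dilation we may take $n=0$. Put $w_1(z)=z$, $w_2(z)=i\Im z$ and $w_3(z)=i\lfloor\Im z\rfloor$, and let $M_j$ be the supremum of $\int_{E^0}|\LL f(w_j(z))|^q\,d\mu(z)$. On $E^0$ we have $|w_j-w_l|\le2$ and
\[
\LL f(w_j)=\sum_{k\ge0}\frac{(w_l-w_j)^k}{k!}\,\LL(t^kf)(w_l),\qquad\|t^kf\|_p\le2^k\|f\|_p .
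\]
With $\theta=\min\{1,q\}$ this gives $M_j^{\theta/q}\le\sum_k(4^k/k!)^\theta M_l^{\theta/q}$, so $M_1\approx M_2\approx M_3$. Finally, $M_3\approx\kappa_0(E)$, because $J\subset[0,2\pi]$, thirteen translates of $J$ cover $[0,2\pi]$, and translating $f$ does not change $|\hat f|$.

(ii) The inequalities of H\"older and Hausdorff--Young give
\[
\sum_ka_k|\hat g(k)|^q\le\|a\|_{\ell^s}\|\hat g\|_{\ell^{r'}}^q\lesssim\|a\|_{\ell^s}\|g\|_r^q .
\]
For the lower bound it suffices to take $p=\infty$. If $q\ge2$, test with $g(t)=e^{ikt}$. If $q<2$, we use the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}: for every $b\in\ell^2(\ZZ)$ there is a continuous periodic $g$ with $|\hat g(k)|\ge|b_k|$ for all $k$ and $\|g\|_\infty\le C\|b\|_{\ell^2}$, where $C$ is absolute. The supremum of $\sum a_k|b_k|^q$ over the unit ball of $\ell^2$ is $\|a\|_{\ell^s}$.
\end{proof}

Let $J_n=(2^{-n-1},2^{-n}]$. For a nonnegative sequence $a$, put
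\[
[a]_\Phi=\sup\Big\{\sum_n2^{-nq}a_nc_n^q:\ c_n\ge0,\ \Big\|\sum_nc_n\chi_{J_n}\Big\|_\Phi\le1\Big\}.
\]
By H\"older's inequality and its converse,
\begin{equation}\label{eq:Lpcase}
[a]_\Phi\approx\big\|(2^{-nq/p'}a_n)_n\big\|_{\ell^\sigma}\qquad\text{if }\Lp^\Phi=\Lp^p .
\end{equation}
As in \cite[Theorem~2.5]{JPPRS}, we test with one function on each $J_n$. We combine these functions by random signs, in the manner of \cite{Lue}.

\begin{theorem}\label{thm:nec}
Let $E$ be a disjoint family or, if $q\ge2$, any family. For every Young function $\Phi$ and every $p$,
\[
[\omega(E)]_\Phi\lesssim N_\Phi[\mu]\qquad\text{and}\qquad\|\kappa(E)\|_{\ell^\sigma}\lesssim N_p[\mu].
\]
\end{theorem}

\begin{proof}
Let $\varepsilon_n$ be independent random signs. Since $\max\{|u+v|,|u-v|\}\ge|u|$, we have $\mathbb E|\sum\varepsilon_nu_n|^q\ge\frac12\max|u_n|^q$. For $q\ge2$ we also have $\mathbb E|\sum\varepsilon_nu_n|^q\ge(\sum|u_n|^2)^{q/2}\ge\sum|u_n|^q$. Take finitely many functions $f_n$ supported in $J_n$. In either case,
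\[
\sum_n\int_{E^n}|\LL f_n|^q\,d\mu\le2\,\mathbb E\int\Big|\LL\sum_n\varepsilon_nf_n\Big|^qd\mu\le2N_\Phi[\mu]\,\Big\|\sum_nf_n\Big\|_\Phi^q .
\]
For the first claim, take the supremum over $|f_n|\le c_n$ and apply Lemma~\ref{lem:one} with $p=\infty$. For the second, take the supremum over $\|f_n\|_p\le d_n$, apply Lemma~\ref{lem:one}(i), and let $(d_n)$ range over the unit ball of $\ell^p$.
\end{proof}

For sufficiency we apply the Hausdorff--Young theorem on shifted half-planes, as in \cite[Theorem~2.6]{JPPRS}, and sum over the scales by Hardy's inequality.

\begin{theorem}\label{thm:suff}
If $\Phi$ is $\tau$-convex for some $\tau>r$, then $N_\Phi[\mu]\lesssim[\omega(T)]_\Phi$, with a constant depending only on $q$ and $\tau$.
\end{theorem}

\begin{proof}
Let $\|f\|_\Phi=1$, and define
\[
W(t)=\Big(\int_0^t(f^*)^r\Big)^{1/r},\qquad b_I=\sup_{T_I}|\LL f|,\qquad G_n(y)=\sup_{y\in I\in\DD,\ |I|\ge2^n}b_I .
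\]
Since $|f|^r\in\Lp^{\Phi_r}\subset\Lp^1+\Lp^\infty$, the function $W$ is finite. It is nondecreasing, and $W(t)^r/t$ is nonincreasing.

If $y\in I$, $|I|\ge2^n$ and $z\in T_I$, then $|\Im z-y|<|I|<4(\Re z-2^{n-2})$. So we may apply \eqref{eq:hardy} to $f(t)e^{-2^{n-2}t}$. Cutting $(0,\infty)$ into intervals of length $2^{-n}$, we obtain
\begin{equation}\label{eq:G}
\|G_n\|_{r'}\lesssim\|f(t)e^{-2^{n-2}t}\|_r\le\Big(\sum_{j\ge0}e^{-rj/4}\Big)^{1/r}W(2^{-n}).
\end{equation}
Put $c_n=2^{n/r}W(2^{-n})$. Then $\|(b_I)_{I\in\DD_n}\|_{\ell^{r'}}\le2^{-n/r'}\|G_n\|_{r'}\lesssim2^{-n}c_n$, and H\"older's inequality gives
\[
\int|\LL f|^q\,d\mu\le\sum_n\sum_{I\in\DD_n}b_I^q\,\mu(T_I)\lesssim\sum_n2^{-nq}\omega_n(T)\,c_n^q .
\]

It remains to bound $\|\sum c_n\chi_{J_n}\|_\Phi$. For $t\in J_n$ we have $c_n^r\le W(t)^r/t=\int_0^1f^*(\lambda t)^r\,d\lambda$. For $0<\lambda\le1$, convexity of $\Phi_\tau$ gives
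\[
\int_0^\infty\Phi_\tau\big(\lambda f^*(\lambda t)^\tau\big)\,dt\le\lambda\int_0^\infty\Phi(f^*(\lambda t))\,dt\le1,
\]
that is, $\|f^*(\lambda\,\cdot)^r\|_{\Phi_r}\le\lambda^{-r/\tau}$. By Minkowski's inequality in $\Lp^{\Phi_r}$,
\[
\Big\|\sum_nc_n\chi_{J_n}\Big\|_\Phi^r\le\int_0^1\lambda^{-r/\tau}\,d\lambda<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:nec} and~\ref{thm:suff} and \eqref{eq:Lpcase}, the norm in (2) is comparable to $N_p[\mu]$.

If $y\in I\in\DD_n$ and $2^{n+1}\le t<2^{n+2}$, then $T_I\subset Q(t,y)$ and $\BB_{\alpha,\beta}\mu(t,y)\gtrsim\mu(T_I)$. So the norms in (3) and (4) both dominate the norm in (2). Also $\mu(Q(t,y))\lesssim\BB_{0,\beta}\mu(t,y)$ for $\beta>0$, and $\alpha=0$ is allowed since $p'<r'$. Thus it remains to bound (4) by (2).

Write $\gamma=q/p'$, and note that $\beta>q/r'+1/s=1$. Fix $t$ and $m$, put $h=\max\{t,2^m\}$, and let $y_I$ be the centre of $I\in\DD_m$. For $w\in T_I$ we have $|t+w-iy|\approx h+|y-y_I|$. Moreover,
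\[
\sum_{I\in\DD_m}(h+|y-y_I|)^{-\beta}\lesssim\frac{h^{1-\beta}}{2^m},\qquad\int_\RR(h+|y-y_I|)^{-\beta}\,\frac{dy}t\lesssim\frac{h^{1-\beta}}t .
\]
By Schur's test, this kernel maps $\ell^s$ to $\Lp^s(dy/t)$ with norm $\lesssim h^{1-\beta}2^{-m/s'}t^{-1/s}$. Summing over $m$,
\[
t^{-\gamma}\|\BB_{\alpha,\beta}\mu(t,\cdot)\|_{\Lp^s(dy/t)}\lesssim\sum_m2^{-m\gamma}\omega_m(T)\,k(t/2^m),
\]
where $k(\lambda)=\lambda^{\beta-\alpha-\gamma-1/s}$ for $\lambda\le1$ and $k(\lambda)=\lambda^{q/r'-\alpha-\gamma}$ for $\lambda\ge1$. The first exponent is positive and the second is negative. Young's inequality for convolutions on $\ZZ$ completes the proof.
\end{proof}

\subsection{Laplace--Carleson embeddings on Orlicz spaces}

At the critical index $r$ the different scales interact, and the family $T$ no longer suffices. For $q\ge2$, the $r$-convex Young functions are exactly those considered in \cite[Theorem~2.6]{JPPRS}.

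\begin{theorem}\label{thm:orlicz}
Let $0<q<\infty$, and let $\Phi$ be an $r$-convex Young function. Then
\[
N_\Phi[\mu]\approx\sup\{[\omega(E)]_\Phi:\ E\text{ a disjoint family}\}.
\]
If $q\ge2$, then $N_\Phi[\mu]\approx[\omega(Q)]_\Phi$. If $\Phi$ is $\tau$-convex for some $\tau>r$, then $N_\Phi[\mu]\approx[\omega(T)]_\Phi$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:nec} and~\ref{thm:suff}, and since $\omega_n(E)\le\omega_n(Q)$, only the upper bound in the first assertion remains. Let $\|f\|_\Phi=1$. We keep the notation $W,b_I,G_n$; the proof of \eqref{eq:G} used only $r$-convexity. We construct a disjoint family $E$ with $\int|\LL f|^q\,d\mu\lesssim[\omega(E)]_\Phi$.

\paragraph{Step 1: stopping intervals.}
By \eqref{eq:G}, $b_I\to0$ uniformly as $|I|\to\infty$. If $b_I>0$, define $j(I)$ by $2^{j(I)}<b_I\le2^{j(I)+1}$, and let $\pi(I)$ be the largest dyadic $K\supset I$ with $b_K>2^{j(I)}$. Let $\mathcal S$ be the range of $\pi$. Put $E_K=\bigcup_{\pi(I)=K}T_I$ for $K\in\mathcal S$, and $E_K=\emptyset$ otherwise. This is a disjoint family, and $b_I\le2b_{\pi(I)}$. By H\"older's inequality,
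\begin{equation}\label{eq:stop}
\int|\LL f|^q\,d\mu\le2^q\sum_{K\in\mathcal S}b_K^q\,\mu(E_K)\le2^q\sum_ma_mx_m^q,
\end{equation}
where
\[
a_m=2^{-mq/r'}\omega_m(E),\qquad x_m^{r'}=2^m\sum_{K\in\mathcal S\cap\DD_m}b_K^{r'} .
\]
If $K\subsetneq K'$ both lie in $\mathcal S$, then the maximality of $K$ gives $b_{K'}\le2^j<b_K$ for some integer $j$, and so $j(K')<j(K)$. Hence the sum of $b_K^{r'}$ over all $K\in\mathcal S$ with $y\in K$ and $|K|\ge2^n$ is $\lesssim G_n(y)^{r'}$. Integrating in $y$ and using \eqref{eq:G}, we get
\begin{equation}\label{eq:pack}
\sum_{m\ge n}x_m^{r'}\lesssim W(2^{-n})^{r'}\qquad(n\in\ZZ).
\end{equation}

\paragraph{Step 2: majorization.}
We claim that, for $\xi_m\ge0$,
\begin{equation}\label{eq:claim}
\sum_{m\ge n}\xi_m^r\le W(2^{-n})^r\ \text{ for all }n\quad\Longrightarrow\quad\sum_ma_m\xi_m^q\lesssim[\omega(E)]_\Phi .
\end{equation}
Put $c_m=2^{m/r}\xi_m$, so that $a_m\xi_m^q=2^{-mq}\omega_m(E)c_m^q$. The function $g=\sup_mc_m^r\chi_{(0,2^{-m}]}$ is nonincreasing and dominates $\sum c_m^r\chi_{J_m}$. Let $t\in J_n$. For $m\le n$ we have $c_m^r\le2^mW(2^{-m})^r\le W(t)^r/t$. Therefore
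\[
\int_0^tg\le\sum_{m>n}\xi_m^r+t\sup_{m\le n}c_m^r\le2W(t)^r=2\int_0^t(f^*)^r .
\]
By the Hardy--Littlewood--P\'olya principle \cite[Chapter~2, Theorem~4.6]{BS}, $\|g\|_{\Phi_r}\le2\|(f^*)^r\|_{\Phi_r}=2$. Thus $\|\sum c_m\chi_{J_m}\|_\Phi\le2^{1/r}$, which proves \eqref{eq:claim}.

\paragraph{Step 3: conclusion.}
If $q\le2$, then $r=r'$, and \eqref{eq:stop}--\eqref{eq:claim} finish the proof. If $q>2$, then $r'=q$. Let $\Gamma_j=\{m:2^j<W(2^{-m})\le2^{j+1}\}$. By \eqref{eq:pack},
\[
\sum_ma_mx_m^q\lesssim\sum_{j:\,\Gamma_j\ne\emptyset}2^{jq}\sup_{m\in\Gamma_j}a_m .
\]
Choose any $m_j\in\Gamma_j$, and put $\xi_{m_j}=2^j$ and $\xi_m=0$ otherwise. If $m_j\ge n$, then $2^j<W(2^{-n})$. Hence $\sum_{m\ge n}\xi_m^r\lesssim W(2^{-n})^r$, and \eqref{eq:claim} gives $\sum_j2^{jq}a_{m_j}\lesssim[\omega(E)]_\Phi$. Now take the supremum over the choices of $m_j$.
\end{proof}

\begin{remark}
If $\Phi$ is also $q$-convex, which is automatic for $q\le2$, then Orlicz duality and Jensen's inequality on each $J_n$ give
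\[
[a]_\Phi\approx\Big\|\sum_n2^{n(1-q)}a_n\chi_{J_n}\Big\|_{(\Phi_q)^c},
\]
where $(\Phi_q)^c$ is the Young function complementary to $\Phi_q$.
\end{remark}

\subsection{Laplace--Carleson embeddings and changes of variable}

For a bi-Lipschitz homeomorphism $\psi$ of $\RR$, let $\mu^\psi$ be the image of $\mu$ under the map $\tilde\psi(x+iy)=x+i\psi(y)$. This map distorts Carleson squares and Berezin kernels by bounded factors. Hence neither \eqref{eq:intensity} nor mixed norms such as those of Theorem~\ref{thm:main} can distinguish $\mu$ from $\mu^\psi$. The next theorem identifies the exact range of such criteria. Its counterexample compares arithmetic progressions with Rudin's $\Lambda(p)$-sets \cite{Rud}.

\begin{theorem}\label{thm:bilip}
\begin{enumerate}
\item[(i)] If $p=1$ or $p\ge r$, then $N_p[\mu^\psi]\approx N_p[\mu]$, with constants depending also on the bi-Lipschitz constant of $\psi$.
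\item[(ii)] If $1<p<r$ and $0<\epsilon<1$, then there are a discrete measure $\mu$ on the line $\Re z=1$ and a piecewise linear $\psi$ with $|\psi'-1|\le\epsilon$ such that $N_p[\mu]=\infty$ and $N_p[\mu^\psi]<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $N_1[\mu]=\mu(\CC_+)$, since $|\LL f|\le\|f\|_1$ and $\LL(k\chi_{(0,1/k)})\to1$ pointwise as $k\to\infty$. Now let $p\ge r$. Given a disjoint family $E$, put $F_K=Q_K\cap\tilde\psi^{-1}(E^n)$ for $K\in\DD_n$. This is again a disjoint family. For $I\in\DD_n$,
\[
\mu^\psi(E_I)\le\sum_{K\in\DD_n,\ \psi(K)\cap I\ne\emptyset}\mu(F_K),
\]
and each $I$ is paired with boundedly many $K$, and conversely. So $\omega_n(E)$ for $\mu^\psi$ is at most a constant times $\omega_n(F)$ for $\mu$. Apply Theorem~\ref{thm:orlicz}, and then exchange the two measures.

(ii) Since $r'<p'<\infty$, we can choose $\theta$ with $1/s<\theta<1-q/p'$, and an integer $d$ with $2d\ge p'$. Choose integers $M_j$ with $\epsilon M_j>d(d+1)^{2^j}$. Put $u_1=0$, $u_{j+1}=u_j+2^jM_j$, and
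\[
y_{j,k}=u_j+kM_j,\qquad v_{j,k}=y_{j,k}+(d+1)^k\qquad(j\ge1,\ 1\le k\le2^j).
\]
Let $\psi(y)=y$ for $y\le0$, let $\psi(y_{j,k})=v_{j,k}$, and interpolate linearly. The gap to the left of $y_{j,k}$ has length $M_j$, and $\psi(y)-y\in[0,\epsilon M_j]$ at both of its ends. Thus $|\psi'-1|\le\epsilon$. Define
\[
\mu=\sum_j2^{-j\theta}\sum_k\delta_{1+iy_{j,k}} .
\]

Let $\varphi$ be the $2\pi$-periodic extension of $2^j\chi_{(0,2^{-j})}$, and let $f(t)=e^{t+iu_jt}\varphi(M_jt)$ on $(0,2\pi)$. Then $\|f\|_p\lesssim2^{j/p'}$, and for $1\le k\le2^j$,
\[
|\LL f(1+iy_{j,k})|=\Big|2^j\int_0^{2^{-j}}e^{-ikt}\,dt\Big|\ge\cos1 .
\]
Hence $N_p[\mu]\gtrsim2^{j(1-\theta-q/p')}$ for every $j$, and $N_p[\mu]=\infty$.

To treat $\mu^\psi$, fix $j$. A sum $v_{j,k_1}+\dots+v_{j,k_d}$ determines $\sum_i(d+1)^{k_i}$, by reduction modulo $M_j$. The digits of this number in base $d+1$ determine the $k_i$ up to order. Expanding the $d$-th power and using Parseval's identity, we get
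\[
\int_0^{2\pi}\Big|\sum_kc_ke^{iv_{j,k}t}\Big|^{2d}dt\le2\pi\,d!\,\|c\|_{\ell^2}^{2d}.
\]
By duality, $\sum_k|\hat g(v_{j,k})|^2\lesssim\|g\|_p^2$ for $g\in\Lp^p(0,2\pi)$, and so $\sum_k|\hat g(v_{j,k})|^q\lesssim2^{j/s}\|g\|_p^q$. Given $f\in\Lp^p(0,\infty)$, take
\[
g(t)=\sum_{l\ge0}e^{-t-2\pi l}f(t+2\pi l),\qquad0<t<2\pi .
\]
Then $\|g\|_p\lesssim\|f\|_p$, and $\LL f(1+iv)=\hat g(v)$ for $v\in\ZZ$. Therefore $N_p[\mu^\psi]\lesssim\sum_j2^{j(1/s-\theta)}<\infty$.
\end{proof}

In part (ii), $\mu^\psi$ satisfies the necessary condition \eqref{eq:intensity}, and hence so does $\mu$. This gives a negative answer to Rydhe's question for every pair of exponents in it.

\begin{corollary}
If $1<p<2$ and $q<p'$, then \eqref{eq:intensity} does not imply boundedness of $\LL\colon\Lp^p(0,\infty)\to\Lp^q(\CC_+,d\mu)$.
\end{corollary}

\subsection{Laplace--Carleson embeddings and weighted Fourier inequalities}

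For $1<p<r$, the multiplier norm $\MM_{p,q}$ cannot be avoided. Indeed, the periodization just used shows that $N_p[\sum a_k\delta_{1+ik}]\approx\MM_{p,q}(a)$. For $q=2$ and $a=\chi_\Lambda$, this is finite exactly when $\Lambda$ is a $\Lambda(p')$-set. We now show that for $q>p$ nothing beyond $\MM_{p,q}$ is needed. Let
\[
P\mu(y)=\frac1\pi\int_{\CC_+}\frac{\Re z}{|z-iy|^2}\,d\mu(z)
\]
be the balayage of $\mu$. The proof uses the decomposition of Christ and Kiselev \cite{CK}, in the variational form of \cite[Appendix~B]{OSTTW}. Kova\v c \cite{Kov} applied the same method to maximal Fourier restriction.

\begin{theorem}\label{thm:fourier}
Let $1\le p<q<\infty$. Then $N_p[\mu]\approx\sup_n\kappa_n(Q)$. If in addition $q<p'$, then $N_p[\mu]$ is comparable to the least constant $C$ such that
\begin{equation}\label{eq:fourier}
\int_\RR|\hat f(y)|^q\,P\mu(y)\,dy\le C\|f\|_p^q
\end{equation}
for all compactly supported $f\in\Lp^p(\RR)$.
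\end{theorem}

\begin{proof}
Put $D=\sup_n\kappa_n(Q)$. By Lemma~\ref{lem:one}(i), $D\lesssim N_p[\mu]$. If $f$ has compact support in $[0,\infty)$, then $|\LL f|^q$ is bounded and subharmonic, and so is dominated by the Poisson integral of $|\hat f|^q$. Integrating against $\mu$, and using Fatou's lemma for general $f$, we get $N_p[\mu]\le C$. It remains to show that $N_p[\mu]\lesssim D$, and that $C\lesssim D$ when $q<p'$.

Let $\rho=\min\{q,q'\}$ if $q<p'$, and $\rho=q$ otherwise. Then $p<\rho\le q$. Let $f$ be supported in $[a,b]$ with $\|f\|_p=1$, and write $z=x+iy$.

\paragraph{Step 1: a majorant.}
For an interval $H$, put $R_H(z)=\int_Hf(t)e^{-iyt}\,dt$ if $|H|\le1/x$, and $R_H(z)=0$ otherwise. Choose $n$ with $2^{-n}\le|H|<2^{1-n}$. Then $R_H$ vanishes for $x>2^n$. Translating $H$ and applying Lemma~\ref{lem:one}(i), we obtain
\[
\|R_H\|_{\Lp^q(\mu)}\lesssim D^{1/q}\|f\chi_H\|_p .
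\]
The map $t\mapsto\int_a^t(|f|^p+(b-a)^{-1})$ is a homeomorphism of $[a,b]$ onto $[0,2]$. For $j\ge0$, let $H_{j,k}$, $0\le k<2^j$, be the preimages of the $2^j$ equal subintervals of $[0,2]$. Then $\|f\chi_{H_{j,k}}\|_p^p\le2^{1-j}$. Define
\[
V(z)=\sum_{j\ge0}\Big(\sum_k|R_{H_{j,k}}(z)|^\rho\Big)^{1/\rho}.
\]
Since $p<\rho\le q$, Minkowski's inequality gives
\begin{equation}\label{eq:Vnorm}
\|V\|_{\Lp^q(\mu)}\lesssim D^{1/q}\sum_{j\ge0}2^{j/\rho-j/p}\lesssim D^{1/q}.
\end{equation}
Up to a countable set, each subinterval of $[a,b]$ is a union of non-overlapping intervals $H_{j,k}$, with at most two for each $j$. Hence any non-overlapping intervals $H_m$ of length at most $1/x$ satisfy
\begin{equation}\label{eq:Vpoint}
\Big(\sum_m\Big|\int_{H_m}f(t)e^{-iyt}\,dt\Big|^\rho\Big)^{1/\rho}\le2V(z).
\end{equation}

\paragraph{Step 2: the Laplace transform.}
Suppose that $a\ge0$, and put $A(u)=\int_0^uf(t)e^{-iyt}\,dt$. By \eqref{eq:Vpoint}, $|A(u)|\le2(1+xu)V(z)$. Thus
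\[
|\LL f(z)|=\Big|x\int_0^\infty e^{-xu}A(u)\,du\Big|\le4V(z).
\]
By \eqref{eq:Vnorm} and Fatou's lemma, $N_p[\mu]\lesssim D$.

\paragraph{Step 3: the Fourier transform.}
Suppose that $q<p'$, so that $\rho\le2$ and $q\le\rho'$. For $0<h\le1/x$ and $0\le u\le h$, put
\[
A_m(u)=\int_{mh}^{mh+u}f(t)e^{-iyt}\,dt,\qquad\Pi_u(\xi)=\sum_{m\in\ZZ}A_m(u)e^{-imh\xi}.
\]
By \eqref{eq:Vpoint} and the Hausdorff--Young theorem for Fourier series, the $\Lp^q$-mean of $\Pi_u$ over $|\xi|\le\pi/h$ is at most $2V(z)$. Integration by parts on each $[mh,(m+1)h]$ gives
\[
\hat f(y+\xi)=e^{-i\xi h}\Pi_h(\xi)+i\xi\int_0^h\Pi_u(\xi)e^{-i\xi u}\,du .
\]
Hence
\[
\Big(\frac h{2\pi}\int_{|\xi|\le\pi/h}|\hat f(y+\xi)|^q\,d\xi\Big)^{1/q}\le2(1+\pi)V(z).
\]
The Poisson kernel $x/(\pi(x^2+\xi^2))$ is dominated by a constant times the sum of these averaging kernels, taken with $h=2^{-l}/x$ and weights $2^{-l}$, $l\ge0$. So the Poisson integral of $|\hat f|^q$ at $z$ is $\lesssim V(z)^q$. Integrating against $\mu$ and using \eqref{eq:Vnorm} proves \eqref{eq:fourier} with $C\lesssim D$.
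\end{proof}

Inequalities such as \eqref{eq:fourier} are well understood for radially monotone weights; see \cite{ST} and its references.

Theorems~\ref{thm:orlicz} and~\ref{thm:fourier} can be summarized by one formula. Put
\[
\Sigma_p[\mu]=\sup\{\|\kappa(E)\|_{\ell^\sigma}:\ E\text{ a disjoint family}\}.
\]
Then $N_p[\mu]\approx\Sigma_p[\mu]$ whenever $p\ge r$ or $p<q$. For the remaining exponents, the Rademacher--Menshov decomposition gives the same formula up to a logarithm. Let $S_n=\{2^{n-1}<\Re z\le2^n\}$.

\begin{proposition}\label{prop:log}
Let $q\le p<2$, and let $\mu$ be concentrated on $2^L$ consecutive strips $S_n$. Then
\[
\Sigma_p[\mu]\lesssim N_p[\mu]\lesssim(1+L)^{\max\{1,q\}}\,\Sigma_p[\mu].
\]
\end{proposition}

\begin{proof}
The lower bound is in Theorem~\ref{thm:nec}. By dilation, assume that the strips are those with $0\le n<2^L$. If $E$ is disjoint, $f_n$ is supported in $[0,2^{-n}]$ and $\sum\|f_n\|_p^p\le1$, then Lemma~\ref{lem:one}(i) and H\"older's inequality give
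\begin{equation}\label{eq:block}
\sum_n\int_{E^n}|\LL f_n|^q\,d\mu\lesssim\Sigma_p[\mu].
\end{equation}
For $0\le l<L$, cut $\{0,\dots,2^L-1\}$ into consecutive blocks $\Gamma^l_0,\Gamma^l_1,\dots$ of $2^l$ integers. Let $U_l(n)=\bigcup_{m\in\Gamma^l_{2i+1}}J_m$ if $n\in\Gamma^l_{2i}$, and $U_l(n)=\emptyset$ if $n$ lies in a block with odd index. Let $\|f\|_p\le1$, and put $f_{n,j}(t)=f(t+j2^{-n})$ for $0<t\le2^{-n}$. For $z\in S_n$,
\begin{multline*}
\LL f(z)=\sum_{j\ge1}e^{-j2^{-n}z}\LL f_{n,j}(z)+\LL(f\chi_{J_n})(z)\\
+\LL(f\chi_{(0,2^{-2^L}]})(z)+\sum_{l<L}\LL(f\chi_{U_l(n)})(z).
\end{multline*}
We have $|e^{-j2^{-n}z}|\le e^{-j/2}$, and for fixed $j\ge1$ the intervals $(j2^{-n},(j+1)2^{-n}]$ are disjoint. So \eqref{eq:block} with $E=T$ controls the first sum and the second term. For the third term, take $E_I=Q_I$ for $I\in\DD_{2^L}$. For the $l$-th summand of the last sum, take
\[
E_I=Q_I\cap\bigcup_{n\in\Gamma^l_{2i}}S_n\quad\text{for }I\in\DD_{n_i},\qquad n_i=\min\Gamma^l_{2i+1}.
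\]
In both cases all other $E_I$ are empty. Adding these $L+3$ contributions gives the result.
\end{proof}

We do not know whether the factor $(1+L)^{\max\{1,q\}}$ can be removed when $1<p<2$.

\section{Admissible operators}\label{sec:adm}

Let $1\le q<\infty$, and let $X$ have a $q$-Riesz basis $(\phi_k)$, so that $\|\sum a_k\phi_k\|^q\approx\sum|a_k|^q$. Let $A\phi_k=\lambda_k\phi_k$ with $\Re\lambda_k<0$. A control operator $B$ for \eqref{eq:system} with scalar input is a sequence $(b_k)$ with $\sum|b_k|^q|1-\lambda_k|^{-q}<\infty$. It is \emph{infinite-time $Z$-admissible} if
\[
\Big\|\int_0^{t_0}e^{tA}Bu(t)\,dt\Big\|_X\le C\|u\|_Z\qquad\text{for all }t_0>0\text{ and }u\in Z .
\]
The $k$-th coordinate of this integral is $b_k\LL(u\chi_{(0,t_0)})(-\lambda_k)$. By Fatou's lemma, infinite-time $\Lp^\Phi$-admissibility is therefore equivalent to $N_\Phi[\mu]<\infty$, where
\[
\mu=\sum_k|b_k|^q\delta_{-\lambda_k};
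\]
compare \cite[Theorem~2.1]{JPP14}. Admissibility in finite time is obtained by replacing $A$ with $A-1$. Thus Theorem~\ref{thm:orlicz} describes the $\Lp^\Phi$-admissible operators for all $r$-convex $\Phi$. For $\Lp^p$ we have the following resolvent test.

\begin{theorem}
Let $p>r$, and let $l$ be an integer with $l>1/p'+1/(qs)$; one may always take $l=2$. The following are equivalent:
\begin{enumerate}
\item $B$ is infinite-time $\Lp^p$-admissible;
\item $(2^{-nq/p'}\omega_n(T))_n\in\ell^\sigma$;
\item the function
\[
t\mapsto t^{\,l-1/p'}\,\big\|\,\|(t+iy-A)^{-l}B\|_X\big\|_{\Lp^{qs}(\RR,\,dy/t)}
\]
belongs to $\Lp^{q\sigma}((0,\infty),dt/t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\|(t+iy-A)^{-l}B\|^q\approx t^{-lq}\BB_{0,lq}\mu(t,-y)$. Apply Theorem~\ref{thm:main} with $\alpha=0$ and $\beta=lq$.
\end{proof}

For example, if $X$ is a Hilbert space and $2<p<\infty$, then $B$ is infinite-time $\Lp^p$-admissible if and only if
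\[
\int_0^\infty\Big(t^{1/p}\sup_{\Re z=t}\|(z-A)^{-1}B\|\Big)^{\frac{2p}{p-2}}\,\frac{dt}t<\infty .
\]
For $1\le p<2$ on a Hilbert space, the criterion is \eqref{eq:fourier} with $q=2$. Finally, resolvent tests of the above kind do not extend to $1<p<r$.

\begin{corollary}
Let $1<p<r$. There are generators $A_1,A_2$ of diagonal groups on $\ell^q$, a control operator $B$ and a bi-Lipschitz homeomorphism $\psi$ of $\RR$ such that, for every $l\ge1$,
\[
\|(t-iy-A_1)^{-l}B\|\approx\|(t-i\psi(y)-A_2)^{-l}B\|\qquad(t>0,\ y\in\RR),
\]
while $B$ is infinite-time $\Lp^p$-admissible for $A_2$ but not for $A_1$.
\end{corollary}

\begin{proof}
In the notation of the proof of Theorem~\ref{thm:bilip}(ii), take the eigenvalues $-1-iy_{j,k}$ for $A_1$ and $-1-iv_{j,k}$ for $A_2$, and let $b_{j,k}=2^{-j\theta/q}$. The associated measures are $\mu$ and $\mu^\psi$. The resolvent norms are comparable because $|y-y_{j,k}|\approx|\psi(y)-v_{j,k}|$. They are finite because $\LL(e^{-t})\in\Lp^q(\CC_+,d\mu^\psi)$.
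\end{proof}

\end{document}
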